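# ELECTROWEAK BOSONS FROM PROJECTIVE-INVARIANCE BREAKING

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** In metric–affine gravity, a constraint on the torsion can give mass to the Abelian vector whose curl is the homothetic curvature. We extend this mechanism to non-Abelian vectors and show that it also produces the Higgs boson. We first solve the Abelian theory exactly for every covariant linear constraint on the connection. Breaking projective invariance turns out to be necessary for a mass, but not sufficient. We then prove that no such constraint, combined with any quadratic form in the antisymmetric contractions of the curvature, gives more than one massive vector without ghosts. A matrix-valued connection lifts this bound. For such a connection we give a Lagrangian, quadratic in the curvature, that contains no scalar field and no explicit mass term. With unconstrained torsion it describes massless Yang–Mills fields. With vanishing torsion it is exactly equivalent to the bosonic Glashow–Weinberg–Salam model coupled to gravity, wherever the Higgs field is nonzero.

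## I. INTRODUCTION

Metric–affine gravity treats the metric and the connection as independent fields. Its Ricci scalar is invariant under projective transformations, which shift the connection by an arbitrary vector. Adding the square of the homothetic curvature turns this vector into a Maxwell field [1, 2]. If the connection is symmetric, one obtains a Proca field instead [3].

Popławski [4] examined three linear constraints on the torsion with the Lagrange multipliers of Hehl and Kerlick [5]. Two of them break projective invariance and give the mass $m^2=3/(2\kappa\alpha)$, where $\kappa=8\pi G$ and $\alpha$ is the coefficient of the Maxwell term. The third preserves the invariance and gives no mass. He concluded that breaking projective invariance generates mass, and proposed extending the mechanism to the four bosons of the electroweak model [6].

Einstein–Proca theory has been found in many non-Riemannian models [7–9]. Barker and Zell [10] obtained one massive torsion vector from a curvature-squared term by means of multipliers, and proved its nonlinear consistency. Barker and Marzo [11] computed the linear spectra of Ricci-type theories for unconstrained, torsionless and metric-compatible connections. Beltrán Jiménez and Koivisto [12] studied connections built from one vector. They noted that its mass term can have either sign, and showed that a term quadratic in the Ricci scalar produces a scalar field. The vectors in these works are Abelian.

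Matrix-valued connections were used by Borchsenius [13] and Shifflett [14] to include Yang–Mills fields in nonsymmetric gravity. In [14] the Yang–Mills equations hold approximately, and the Higgs field is added as matter. The Higgs doublet is also a separate field in Weyl-geometric electroweak models [15]. Percacci [16] described the masses of connection components as a Higgs phenomenon, and Batakis [17] related gauge-boson masses to torsion in enlarged geometries. Extra dimensions [18] and noncommutative geometry [19] give other geometric origins for the doublet. To our knowledge, the full bosonic electroweak Lagrangian has not been obtained from an algebraically constrained metric–affine action.

In Sec. II we derive the field equations for an arbitrary covariant linear constraint. In Sec. III we solve them, obtaining a general mass formula and correcting the rule of [4]. In Sec. IV we show that the ordinary affine connection carries at most one ghost-free massive vector in this class of theories. Sec. V contains the main result: a matrix-valued connection gives the $W$, the $Z$, the photon and the Higgs boson, with exactly their standard interactions. We summarize in Sec. VI.

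## II. FIELD EQUATIONS IN CONSTRAINED METRIC–AFFINE GRAVITY

We use the signature $(+,-,-,-)$ and the curvature conventions of [4]. The symbol $\nabla$ and a ring over a tensor refer to the Levi-Civita connection. We omit the factor $\sqrt{-g}$ in Lagrangians and write $\simeq$ for equality up to a divergence.

In terms of the distortion $C^\rho{}_{\mu\nu}=\Gamma^\rho{}_{\mu\nu}-\mathring\Gamma^\rho{}_{\mu\nu}$, the torsion is $S^\rho{}_{\mu\nu}=C^\rho{}_{[\mu\nu]}$ and the curvature is

$$R^\rho{}_{\mu\sigma\nu}=\mathring R^\rho{}_{\mu\sigma\nu}+\Big[\nabla_\sigma C^\rho{}_{\mu\nu}+C^\rho{}_{\tau\sigma}C^\tau{}_{\mu\nu}-(\sigma\leftrightarrow\nu)\Big].\tag{1}$$

Its contractions are the Ricci tensor $R_{\mu\nu}=R^\rho{}_{\mu\rho\nu}$, the co-Ricci tensor $\bar R_{\mu\nu}=R_\mu{}^\rho{}_{\rho\nu}$ and the homothetic curvature $Q_{\mu\nu}=R^\rho{}_{\rho\mu\nu}$. The Ricci scalar is

$$R=\mathring R+\nabla_\rho\big(C^{\rho\mu}{}_\mu-C^{\mu\rho}{}_\mu\big)+C^\rho{}_{\tau\rho}C^{\tau\mu}{}_\mu-C^\rho{}_{\tau\mu}C^{\tau\mu}{}_\rho.\tag{2}$$

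The distortion has the standard decomposition

$$C^\rho{}_{\mu\nu}=\delta^\rho_\mu\Lambda_\nu+\delta^\rho_\nu A_\mu+g_{\mu\nu}B^\rho+\epsilon^\rho{}_{\mu\nu\tau}Z^\tau+\Sigma^\rho{}_{\mu\nu}+\theta^\rho{}_{\mu\nu}.\tag{3}$$

The tensor $\Sigma$ is traceless and totally symmetric, and carries the Lorentz representation $(\frac32,\frac32)$. The tensor $\theta$ is traceless and has vanishing cyclic sum. It carries two copies of $(\frac32,\frac12)\oplus(\frac12,\frac32)$. The axial torsion is $Z_\mu$, and the torsion vector is $S_\mu=S^\nu{}_{\mu\nu}=\frac32(A_\mu-\Lambda_\mu)$. Projective transformations shift $\Lambda_\mu$ alone.

We collect the four vectors into $X_\mu=(\Lambda_\mu,A_\mu,B_\mu,Z_\mu)$. On $x=(x_\Lambda,x_A,x_B,x_Z)\in\mathbb R^4$ we define a symmetric bilinear form and a linear form:

$$q(x,x)=3(x_A^2+4x_Ax_B+x_B^2)+6x_Z^2,\qquad \ell(x)=4x_\Lambda+x_A+x_B.\tag{4}$$

The form $q$ has two positive directions, one negative direction and one null direction. Substituting Eq. (3) into Eqs. (1) and (2) gives

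$$R\simeq\mathring R+g^{\mu\nu}q(X_\mu,X_\nu)-\Sigma_{\rho\mu\nu}\Sigma^{\rho\mu\nu}+\tfrac12\theta_{\rho\mu\nu}\theta^{\rho\mu\nu},\tag{5}$$

$$Q_{\mu\nu}=\partial_\mu w_\nu-\partial_\nu w_\mu,\qquad w_\mu=\ell(X_\mu).\tag{6}$$

A *covariant linear constraint* confines the orthonormal components of $C$ to a subspace invariant under the proper Lorentz group. It may involve both torsion and nonmetricity, and it may violate parity. By Schur's lemma it consists of a condition

$$X_\mu\in U\quad\text{for each }\mu,\tag{7}$$

where $U$ is a subspace of $\mathbb R^4$, together with separate conditions on $\Sigma$ and $\theta$. It is projectively invariant exactly when $(1,0,0,0)\in U$.

Imposing the constraint with multipliers is equivalent to substituting it into the action. To see this, split $C$ into the allowed components and a complement. The multipliers set the complement to zero, and the equations of the complement only determine the multipliers. The remaining equations are those of the restricted action.

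The Lagrangian of [4] is

$$L=-\frac1{2\kappa}R-\frac\alpha4Q_{\mu\nu}Q^{\mu\nu},\qquad\alpha>0.\tag{8}$$

The tensors $\Sigma$ and $\theta$ enter it only through the last two terms of Eq. (5). Their equations set them to zero, apart from components on which the restricted action does not depend. Varying the vectors gives

$$\kappa\alpha\,\ell(x)\,\nabla_\mu Q^{\mu\nu}=q(x,X^\nu)\qquad\text{for all }x\in U.\tag{9}$$

## III. SOLUTION OF FIELD EQUATIONS

Let $U_0=U\cap\ker\ell$. Suppose first that there is an $e\in U$ with

$$\ell(e)=1,\qquad q(e,y)=0\quad\text{for all }y\in U_0.\tag{10}$$

Write $X_\mu=e\,w_\mu+y_\mu$ with $y_\mu\in U_0$. Equation (9) with $x\in U_0$ makes $y_\mu$ orthogonal to $U_0$, and hence to all of $U$. The action does not depend on such components. What remains is

$$L\simeq-\frac1{2\kappa}\mathring R-\frac\alpha4Q_{\mu\nu}Q^{\mu\nu}+\frac\alpha2m^2w_\mu w^\mu,\qquad m^2=-\frac{q(e,e)}{\kappa\alpha}.\tag{11}$$

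Two solutions of Eq. (10) differ by an element of $U_0$ orthogonal to both, so they give the same mass.

Suppose next that Eq. (10) has no solution. If $\ell$ vanishes on $U$, then $w_\mu=0$ identically. Otherwise, choose any $e'\in U$ with $\ell(e')=1$. The functional $q(e',\cdot)$ on $U_0$ is not of the form $q(y,\cdot)$ with $y\in U_0$, since $e'-y$ would then solve Eq. (10). Hence some $y'\in U_0$ is orthogonal to $U_0$ but not to $e'$. Equation (9) with $x=y'$ again gives $w_\mu=0$. In both cases Eq. (9) then makes $X_\mu$ orthogonal to $U$, so it carries no energy or momentum. We have proved the following.

*For every covariant linear constraint, the theory (8) is exactly Einstein–Proca theory with the mass (11) if Eq. (10) has a solution, and pure general relativity otherwise. The vector is massive, massless or tachyonic according as $q(e,e)$ is negative, zero or positive.*

A projectively invariant constraint has $e=(\frac14,0,0,0)$ and therefore $m=0$. To test the converse, consider the torsion constraint $\Lambda_\mu-A_\mu=\gamma Z_\mu$. It breaks projective invariance for every constant $\gamma$. In the coordinates $(x_A,x_B,x_Z)$ on $U$ we have $\ell=(5,1,4\gamma)$, and

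$$\frac1{q(e,e)}=q^{-1}(\ell,\ell)=-\frac{25-20+1}{9}+\frac{16\gamma^2}{6}.$$

Therefore

$$m^2=\frac{3}{2\kappa\alpha\,(1-4\gamma^2)}.\tag{12}$$

For $\gamma=0$ this is the mass found in [3, 4]. For $|\gamma|=\frac12$ the vector disappears, and for $|\gamma|>\frac12$ it is a tachyon.

Parity-even examples come from the torsionless one-vector connections of [12], for which $U$ is spanned by $(1,1,b,0)$. For $b\neq-5$ they give

$$m^2=-\frac{3(1+4b+b^2)}{\kappa\alpha\,(5+b)^2},\tag{13}$$

which vanishes at $b=-2\pm\sqrt3$ and is negative at $b=0$. Equations (12) and (13) together cover every real value of $m^2$. Thus *breaking projective invariance is necessary for a mass but is not sufficient, even for linear constraints on the torsion alone.*

The same formula governs regular nonlinear constraints. Let a constraint define a smooth invariant submanifold through $C=0$. Assume that $w_\mu$ does not vanish identically on its tangent space. Assume also that the quadratic form in Eq. (5) is nondegenerate on the tangent directions with $w_\mu=0$. The remaining variables appear without derivatives, so the implicit function theorem eliminates them near $C=0$. The result is Eq. (11), computed on the tangent space, plus a potential of higher order in $w_\mu$. The variable mass found in [4] for $S_\mu S^\mu=0$ comes from a constraint that is singular at $C=0$.

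## IV. NUMBER OF MASSIVE VECTORS

The distortion contains four vectors, so one might hope to fit the electroweak bosons into it by using all three antisymmetric contractions, $F^I=(Q_{\mu\nu},R_{[\mu\nu]},\bar R_{[\mu\nu]})$. We therefore consider

$$L=-\frac1{2\kappa}R+\beta R^2+\sum_{I,J}\Big(c_{IJ}F^I_{\mu\nu}F^{J\mu\nu}+\tilde c_{IJ}F^I_{\mu\nu}{*F}^{J\mu\nu}\Big),\tag{14}$$

with $\kappa>0$, arbitrary real couplings and an arbitrary covariant linear constraint. We linearize about flat space with $C=0$.

The term $\beta R^2$ affects only spin zero. The $F^I$ receive no contribution from the Riemannian curvature, so the metric decouples from the spin-one components of $C$. The tensor $\Sigma$ drops out of the linearized $F^I$, because a two-form cannot be built from its first derivative.

In a rest frame, the remaining spin-one components form three identical copies of a real space $\mathcal E=U\oplus\mathcal E_\theta$, where $\mathcal E_\theta$ comes from $\theta$. Each copy has the Lagrangian $\frac12\mathsf k(\dot y,\dot y)-\frac12\mathsf m(y,y)$. By Eq. (5), $\mathsf m$ does not mix $U$ with $\mathcal E_\theta$, and $\mathsf m|_U=-q/\kappa$. Writing $i_\pm$ for the numbers of positive and negative eigenvalues, we have

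$$i_+(\mathsf m|_U)\le1.\tag{15}$$

The spin-one wave operator at squared momentum $s$ is $\mathsf p(s)=s\,\mathsf k-\mathsf m$. Let $r$ be its maximal rank. The number of vector particles of squared mass $s_0$ is $\nu=r-\operatorname{rank}\mathsf p(s_0)$. They are *ghost-free* if $\mathsf k$ is positive definite on a $\nu$-dimensional subspace of $\ker\mathsf p(s_0)$. This is the usual requirement of a simple pole with positive residue, after gauge directions are removed. We assume it for every $s_0\geq0$.

The tensor $\theta$ has a duality property that prevents it from adding healthy particles. Let $J$ act as $i$ on $(\frac32,\frac12)$ and as $-i$ on $(\frac12,\frac32)$. This real operator preserves every invariant subspace and commutes with rotations. An invariant bilinear form pairs each of these representations only with itself, so $\mathsf m$ changes sign under $J$.

Moreover, $(\frac12,\frac12)\otimes(\frac32,\frac12)$ contains $(1,0)$ but not $(0,1)$. Hence $F^I(J\theta)=\pm{*F}^I(\theta)$ at linear order, with the same sign for all $I$. Both types of product in the sum (14) change sign under $F^I\to{*F}^I$. Thus $\mathsf k$ also changes sign under $J$ on $\mathcal E_\theta$, and

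$$i_+\big(\mathsf p(s)|_{\mathcal E_\theta}\big)=i_-\big(\mathsf p(s)|_{\mathcal E_\theta}\big)=\tfrac12\operatorname{rank}\mathsf p(s)|_{\mathcal E_\theta}.\tag{16}$$

We now follow $i_-(\mathsf p(s))$ as $s$ grows, a standard method for symmetric pencils [20]. At a ghost-free mass, the form $\mathsf p(s_0+\varepsilon)=\mathsf p(s_0)+\varepsilon\mathsf k$ keeps the positive and negative directions of $\mathsf p(s_0)$ for small $\varepsilon$. It also acquires $\nu$ new directions with the sign of $\varepsilon$. These exhaust the rank $r$.

It follows that $i_-$ is unchanged when $s$ leaves zero, and drops by $\nu$ at each positive mass. The number of massive vectors is therefore $N_m=i_-(\mathsf p(0))-i_-(\mathsf p(s))$ for large generic $s$. Equation (16) gives

$$i_-(\mathsf p(0))=i_+(\mathsf m|_U)+\tfrac12\operatorname{rank}\mathsf m|_{\mathcal E_\theta},$$

$$i_-(\mathsf p(s))\ \ge\ \tfrac12\operatorname{rank}\mathsf p(s)|_{\mathcal E_\theta}\ \ge\ \tfrac12\operatorname{rank}\mathsf m|_{\mathcal E_\theta}.$$

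The last inequality holds because the generic rank is at least the rank at $s=0$. Subtracting and using Eq. (15), we find $N_m\le1$.

*For every covariant linear constraint and all values of the couplings, a ghost-free theory (14) contains at most one massive vector.* The theory of [4] attains this bound. The $W^\pm$ and $Z$ therefore require a larger connection within this class of Lagrangians.

## V. GENERATION OF ELECTROWEAK MASSES FROM A TORSION CONSTRAINT

### A. Matrix-valued connection

Let $G\subset SO(N)$ be a compact group. Its Lie algebra $\mathfrak g$ consists of antisymmetric matrices. We equip $\mathfrak g$ with an invariant positive inner product $\langle\,,\rangle$, which contains the gauge couplings.

We consider a connection on $TM\otimes\mathbb R^N$ whose distortion takes values in $\mathfrak g\oplus\mathbb R\mathbb 1$. Equations (1) and (2) remain valid, with the matrices multiplied in the order written.

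Throughout Subsecs. A–D we impose the projectively invariant constraint that the distortion is a pure trace:

$$C^\rho{}_{\mu\nu}=\delta^\rho_\mu\Lambda_\nu+\delta^\rho_\nu A_\mu,\qquad\Lambda_\mu=V_\mu+p_\mu\mathbb 1,\qquad A_\mu=K_\mu+u_\mu\mathbb 1,\tag{17}$$

where $V_\mu,K_\mu\in\mathfrak g$. For $N=1$ this says that the torsion is of vector type and the autoparallels are the metric geodesics. We have

$$C^\rho{}_{\tau\sigma}C^\tau{}_{\mu\nu}=\delta^\rho_\mu\Lambda_\sigma\Lambda_\nu+\delta^\rho_\nu\Lambda_\sigma A_\mu+\delta^\rho_\sigma\big(A_\mu\Lambda_\nu+A_\nu A_\mu\big),$$

so Eq. (1) becomes

$$R^\rho{}_{\mu\sigma\nu}=\mathring R^\rho{}_{\mu\sigma\nu}+\delta^\rho_\mu F_{\sigma\nu}(\Lambda)+\delta^\rho_\nu P_{\sigma\mu}-\delta^\rho_\sigma P_{\nu\mu},\tag{18}$$

where

$$F_{\mu\nu}(\Lambda)=\partial_\mu\Lambda_\nu-\partial_\nu\Lambda_\mu+[\Lambda_\mu,\Lambda_\nu],\qquad P_{\mu\nu}=\nabla_\mu A_\nu+[\Lambda_\mu,A_\nu]-A_\mu A_\nu.$$

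The contractions are

$$Q_{\mu\nu}=4F_{\mu\nu}(\Lambda)+2P_{[\mu\nu]},\qquad R_{\mu\nu}=\mathring R_{\mu\nu}+F_{\mu\nu}(\Lambda)-3P_{\nu\mu}.\tag{19}$$

In particular $R_{[\mu\nu]}=F_{\mu\nu}(\Lambda)+3P_{[\mu\nu]}$. One combination of these tensors is therefore exactly a Yang–Mills field strength:

$$\mathcal F_{\mu\nu}:=\tfrac1{10}\big(3Q_{\mu\nu}-2R_{[\mu\nu]}\big)_{\mathfrak g}=F_{\mu\nu}(V).\tag{20}$$

The subscript denotes the $\mathfrak g$-valued part.

The Ricci scalar is now a matrix. To form a number we choose a constant unit vector $n\in\mathbb R^N$ and a constant $\zeta$, and define

$$\mathcal R=n^{T}g^{\mu\nu}R_{\mu\nu}\,n-\zeta\mathring R.$$

The matrices $K_\mu$, $\nabla^\mu K_\mu$ and $[\Lambda^\mu,A_\mu]$ are antisymmetric, so they vanish between $n^T$ and $n$. Also $n^TK^\mu K_\mu n=-|Kn|^2$, where $|Kn|^2=(K^\mu n)^T(K_\mu n)$. Equation (19) thus gives

$$\mathcal R=(1-\zeta)\mathring R-3\nabla^\mu u_\mu+3u^\mu u_\mu-3|Kn|^2.\tag{21}$$

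Our Lagrangian is

$$L=-\frac{M^2}2\mathring R-\frac{v^2}{6}\mathcal R+\frac{1}{36\lambda}\mathcal R^2-\frac14\langle\mathcal F_{\mu\nu},\mathcal F^{\mu\nu}\rangle,\qquad v,\lambda>0.\tag{22}$$

Its only fields are the metric and the connection. For $M=\zeta=0$ and $v^2=3/\kappa$ it is the matrix analogue of Eq. (8) with an added $\mathcal R^2$ term. The constants $M$ and $\zeta$ serve to separate $v$ from the Planck scale. The scalar $\mathring R$ that they multiply is itself the Ricci scalar along an additional internal direction on which the distortion is constrained to vanish.

As in the Abelian theory, the Ricci-scalar terms are projectively invariant, since Eq. (21) does not contain $\Lambda_\mu$. The last term of Eq. (22) is invariant under the special projective transformations $V_\mu\to\Omega V_\mu\Omega^{-1}+\Omega\partial_\mu\Omega^{-1}$, where $\Omega(x)\in G$.

### B. Unconstrained torsion

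We apply the usual Legendre transformation to the $\mathcal R^2$ term, as was done for Abelian vector distortion in [12]. The second and third terms of Eq. (22) are the stationary value over $\chi$ of

$$-\frac\chi6\mathcal R-\frac\lambda4(\chi-v^2)^2,\qquad\text{attained at}\quad\chi=v^2-\frac{\mathcal R}{3\lambda}.\tag{23}$$

We work in the domain $\mathcal R<3\lambda v^2$, which contains flat space. There we can write $\chi=\varphi^2$ with $\varphi>0$. By Eq. (21), the terms containing $u_\mu$ are

$$\frac{\varphi^2}2\big(\nabla^\mu u_\mu-u^\mu u_\mu\big)\simeq\frac12(\partial\varphi)^2-\frac12(\partial_\mu\varphi+\varphi u_\mu)(\partial^\mu\varphi+\varphi u^\mu).$$

Thus $u_\mu$ is an auxiliary field, equal to $-\partial_\mu\ln\varphi$. Eliminating it and setting $\xi=(1-\zeta)/3$ gives

$$L\simeq-\frac12(M^2+\xi\varphi^2)\mathring R-\frac14\langle F_{\mu\nu}(V),F^{\mu\nu}(V)\rangle+\frac12(\partial\varphi)^2+\frac12\varphi^2|Kn|^2-\frac\lambda4(\varphi^2-v^2)^2.\tag{24}$$

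No approximation has been made. The vector $p_\mu$ does not appear.

If the torsion is left unconstrained, $K_\mu$ is independent of $V_\mu$, and its equation is $K_\mu n=0$. The action does not depend on the other components of $K_\mu$. *With projective invariance unbroken, the theory describes gravity, massless Yang–Mills fields and one neutral scalar.*

### C. Torsionless connection

We now add the constraint

$$S^\rho{}_{\mu\nu}=0,\tag{25}$$

which breaks projective invariance. By Eq. (17) it means $\Lambda_\mu=A_\mu$. The condition $p_\mu=u_\mu$ only fixes the absent vector $p_\mu$, so the derivation of Eq. (24) is unchanged. The other condition is $K_\mu=V_\mu$.

Under this constraint $2P_{[\mu\nu]}=F_{\mu\nu}(\Lambda)$, and so $\mathcal F_{\mu\nu}=\frac15(Q_{\mu\nu})_{\mathfrak g}$. The field strength is the homothetic curvature, as in [4].

Define $\Phi=\varphi n$ and $D_\mu=\partial_\mu+V_\mu$. Since $V_\mu n$ is orthogonal to $n$,

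$$|D\Phi|^2=(\partial\varphi)^2+\varphi^2|Vn|^2.$$

These are the third and fourth terms of Eq. (24), with the same relative coefficient. Therefore

$$L\simeq-\frac12\big(M^2+\xi|\Phi|^2\big)\mathring R-\frac14\langle F_{\mu\nu},F^{\mu\nu}\rangle+\frac12|D\Phi|^2-\frac\lambda4\big(|\Phi|^2-v^2\big)^2.\tag{26}$$

This is the Einstein–Yang–Mills–Higgs Lagrangian, evaluated at $\Phi=\varphi n$.

Suppose that $G$ acts transitively on the unit sphere of $\mathbb R^N$. Then any nonzero $\Phi$ can locally be gauge transformed to $\varphi n$, which is the unitary gauge. No field equation is lost in this gauge. Gauge invariance of Eq. (26) gives the identity

$$(T\Phi)^T\,\frac{\delta S}{\delta\Phi}=0\qquad\text{for all }T\in\mathfrak g$$

whenever the equation for $V_\mu$ holds, where $S$ here is the action. The vectors $T\Phi$ span all directions orthogonal to $\Phi$, so the angular equations follow from the others.

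Conversely, take a solution of Eq. (26) in unitary gauge and set

$$\Gamma^\rho{}_{\mu\nu}=\mathring\Gamma^\rho{}_{\mu\nu}\mathbb 1+\delta^\rho_\mu A_\nu+\delta^\rho_\nu A_\mu,\qquad A_\mu=V_\mu-(\partial_\mu\ln\varphi)\,\mathbb 1.\tag{27}$$

This solves the equation for $u_\mu$, and the equation for $\varphi$ becomes the stationarity condition in Eq. (23). Hence Eq. (27) solves the original theory. We have proved our main result.

*Let $G$ act transitively on the unit sphere. The metric–affine theory (22), with the constraints (17) and (25) and in the domain $\mathcal R<3\lambda v^2$, is equivalent to the Einstein–Yang–Mills–Higgs theory (26) in the domain $\Phi\neq0$. Their solutions correspond, locally and up to gauge transformations, through Eq. (27).*

If the $\mathcal R^2$ term is omitted, then $\chi=v^2$ and $u_\mu=0$. The theory is then exactly Einstein gravity with a massive Yang–Mills field, whose mass term is $\frac12v^2|Vn|^2$. This is the direct non-Abelian form of the mechanism of [4].

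Groups that are not transitive can be included at the cost of making $n$ a unit-vector field. Let $K_\mu$ range over $\mathfrak{so}(N)$, and replace Eq. (25) by the torsion constraint $(K_\mu-V_\mu)n=\partial_\mu n$. Equation (21) still holds, and now $|Kn|^2=|Dn|^2$. This gives Eq. (26) for every compact $G\subset SO(N)$.

### D. Electroweak bosons

Take $\mathbb R^N=\mathbb C^2$ with the real part of the Hermitian product, and $G=U(2)$. This group is transitive on the unit sphere. Choose $n=(0,1)^T$ and write

$$V_\mu=-\frac i2\big(g_2W^a_\mu\sigma_a+g_1W^0_\mu\big),\qquad\langle V_\mu,V^\mu\rangle=W^a_\mu W^{a\mu}+W^0_\mu W^{0\mu},$$

where $\sigma_a$ are the Pauli matrices and $W^0_\mu$ is the hypercharge field. Then

$$\frac12\varphi^2|Vn|^2=\frac{\varphi^2}8\Big[g_2^2\big((W^1)^2+(W^2)^2\big)+(g_2W^3-g_1W^0)^2\Big].\tag{28}$$

For $\zeta=1$ and $M^2=1/\kappa$, Eq. (26) is the bosonic Glashow–Weinberg–Salam Lagrangian minimally coupled to general relativity. Its Higgs doublet is $\Phi/\sqrt2$, and the masses are

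$$m_\gamma=0,\qquad m_W=\frac{g_2v}2,\qquad m_Z=\frac v2\sqrt{g_1^2+g_2^2},\qquad m_H^2=2\lambda v^2.\tag{29}$$

Other values of $\zeta$ give the usual nonminimal coupling of the Higgs field to gravity.

*The torsion constraint gives mass to the $W$ and $Z$ and leaves the photon massless, with $m_W=m_Z\cos\theta_W$. The Higgs boson is the scalar mode of the $\mathcal R^2$ term. Its potential and its couplings to the vectors are exactly the standard ones.*

Because the equivalence is nonlinear, the theory has no degrees of freedom beyond those of the electroweak bosons and the graviton.

### E. Other constraints

The constraint (17) cannot simply be dropped. Suppose that we impose only $S^\rho{}_{\mu\nu}=0$, as in [4], and take $(Q_{\mu\nu})_{\mathfrak g}$ as the field strength. For $T\in\mathfrak g$ we have $n^TT^2n=-|Tn|^2$. At linear order, each generator with $Tn\neq0$ therefore gives a copy of Sec. III with $q$ replaced by $-q$. The positive $m^2$ of Eq. (12) at $\gamma=0$ becomes negative, and these bosons are tachyons. The constraint (17) works because it selects a direction that is tachyonic in the Abelian theory, namely $b=0$ in Eq. (13).

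The standard Higgs couplings are also not automatic. Consider the general parity-even torsionless connection built from one matrix-valued vector,

$$C^\rho{}_{\mu\nu}=a\big(\delta^\rho_\mu Y_\nu+\delta^\rho_\nu Y_\mu\big)+b\,g_{\mu\nu}Y^\rho,\qquad Y_\mu\in\mathfrak g\oplus\mathbb R\mathbb 1.\tag{30}$$

Equations (1) and (2) give

$$Q_{\mu\nu}=c_1(\partial_\mu Y_\nu-\partial_\nu Y_\mu)+c_2[Y_\mu,Y_\nu],\qquad g^{\mu\nu}R_{\mu\nu}=\mathring R+3(b-a)\nabla^\mu Y_\mu+3d\,Y^\mu Y_\mu,$$

where

$$c_1=5a+b,\qquad c_2=5a^2+2ab-b^2,\qquad d=a^2+4ab+b^2.$$

For non-Abelian $G$, the tensor $(Q_{\mu\nu})_{\mathfrak g}$ is proportional to a Yang–Mills field strength when $c_1c_2\ne0$. The potential is then $V_\mu=(c_2/c_1)(Y_\mu)_{\mathfrak g}$. Using this field strength and repeating Subsec. B, we find for $d\neq0$ the terms

$$\frac{(a-b)^2}{2d}(\partial\varphi)^2+\frac{d\,c_1^2}{2c_2^2}\,\varphi^2|Vn|^2.\tag{31}$$

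The vectors have positive squared masses only if $d>0$. The two terms form a multiple of $|D\Phi|^2$ exactly when

$$0=d^2c_1^2-(a-b)^2c_2^2=24\,ab\,(2a+b)\big(5a^3+9a^2b+3ab^2+b^3\big).\tag{32}$$

For $a=1$, the cubic factor is increasing in $b$ and changes sign between $b=-1$ and $b=-\frac12$. Both its real root and the root $b=-2$ lie in $[-2,-\frac12]$, where $d<0$. Only $b=0$ and $a=0$ remain.

*Exactly two connections of the form (30) give non-tachyonic vectors with the standard Higgs couplings. They are the pure-trace connection (27) and the connection $C^\rho{}_{\mu\nu}=g_{\mu\nu}Y^\rho$.*

## VI. DISCUSSION AND SUMMARY

For the Lagrangian of [4], the effect of any covariant linear constraint is decided by the single number $q(e,e)$, when Eq. (10) has a solution. Adding the other antisymmetric contractions of the curvature cannot produce a second healthy massive vector. A matrix-valued connection removes this obstruction. Its Ricci scalar supplies the vector masses, its homothetic curvature supplies the Yang–Mills term, and the square of its Ricci scalar supplies the Higgs boson and potential. This achieves the geometric formulation of the bosonic electroweak model proposed in [4], without introducing spinors.

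The results have definite limits. The bound of Sec. IV concerns the spectrum around flat space. It does not cover squares of the symmetric Ricci tensors or of the full curvature, or explicit torsion- and nonmetricity-squared terms.

The equivalence of Sec. V is classical and excludes zeros of the Higgs field, where the connection (27) is singular. The group, the vector $n$, the constraints and the form of the Lagrangian (22) are inputs. The constants $g_1$, $g_2$, $v$ and $\lambda$ remain free, so the construction does not predict the masses or explain the electroweak hierarchy. Fermions can be coupled to $V_\mu$ and $\Phi$ in Eq. (26) in the usual way, but we have not derived their couplings from the connection.

## REFERENCES

[1] F. W. Hehl, E. A. Lord and L. L. Smalley, Gen. Relativ. Gravit. **13**, 1037 (1981).

[2] V. N. Ponomarev and Yu. N. Obukhov, Gen. Relativ. Gravit. **14**, 309 (1982).

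[3] D. N. Vollick, arXiv:gr-qc/0601016.

[4] N. J. Popławski, Ann. Fond. Louis de Broglie **32**, 335 (2007), arXiv:0709.3652.

[5] F. W. Hehl and G. D. Kerlick, Gen. Relativ. Gravit. **9**, 691 (1978).

[6] S. Weinberg, Phys. Rev. Lett. **19**, 1264 (1967).

[7] T. Dereli, M. Önder, J. Schray, R. W. Tucker and C. Wang, arXiv:gr-qc/9604039.

[8] J. Beltrán Jiménez and A. Delhom, arXiv:2004.11357.

[9] A. Jiménez-Cano and F. J. Maldonado Torralba, arXiv:2205.05674.

[10] W. Barker and S. Zell, arXiv:2306.14953.

[11] W. Barker and C. Marzo, arXiv:2402.07641.

[12] J. Beltrán Jiménez and T. S. Koivisto, arXiv:1509.02476.

[13] K. Borchsenius, Phys. Rev. D **13**, 2707 (1976).

[14] J. A. Shifflett, arXiv:0804.1962.

[15] E. Scholz, arXiv:1102.3478; D. M. Ghilencea, arXiv:1812.08613; H.-Q. Peng, Y.-T. Gu and Y.-X. Liu, arXiv:2605.02955.

[16] R. Percacci, Nucl. Phys. B **353**, 271 (1991).

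[17] N. A. Batakis, arXiv:hep-th/9605217; arXiv:1101.2527.

[18] N. S. Manton, Nucl. Phys. B **158**, 141 (1979).

[19] A. Connes and J. Lott, Nucl. Phys. B (Proc. Suppl.) **18B**, 29 (1991).

[20] I. Gohberg, P. Lancaster and L. Rodman, *Indefinite Linear Algebra and Applications* (Birkhäuser, 2005).
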